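\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
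\newcommand{\Ab}{\overline{\cA}}
\newcommand{\Ah}{\widehat{\cA}}
\newcommand{\At}{\widetilde{\cA}}
\newcommand{\xF}{\mathbb{F}}
\newcommand{\CatI}{\mathrm{Cat}_{\infty}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Alg}{\mathrm{Algad}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\xint}{\mathrm{int}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\intto}{\rightarrowtail}
\newcommand{\actto}{\rightsquigarrow}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\icat}{$\infty$-category}
\newcommand{\icats}{$\infty$-categories}
\newcommand{\iopds}{$\infty$-operads}

\title{Algebrads as Monoidal $\infty$-Categories}
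\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haugseng and Kock showed that the monoidal envelope embeds \iopds{} fully
faithfully in symmetric monoidal \icats{} over finite sets. We determine
exactly which algebraic patterns admit such an embedding: those that are
sound and whose slices of active morphisms have fully faithful Segal maps.
We describe the image, and show that it consists of all equifibered objects
only for the soundly extendable patterns treated by Barkan, Haugseng and
Steinebrunner. The new cases include arity-restricted \iopds{}, while the
embedding fails for Barwick's iterated wreath products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every $\infty$-operad freely generates a symmetric monoidal \icat{}, its
envelope \cite[\S 2.2.4]{HA}. Haugseng and Kock \cite{HK} proved that this
construction becomes fully faithful once we remember either the map to the
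envelope of the terminal $\infty$-operad, or the free generators of the
underlying $\infty$-groupoid. They also identified the image.

Many variants of \iopds{} are governed by an \emph{algebraic pattern} $\cO$
in the sense of Chu and Haugseng \cite{CH}. The role of \iopds{} is then
played by weak Segal fibrations over $\cO$, which we call \emph{algebrads}
following Blom, Loubaton and Ruit \cite{BLR}. The role of symmetric monoidal
\icats{} is played by Segal $\cO$-objects in $\CatI$. For every pattern the
forgetful functor $U$ from the latter to the former has a left adjoint
$\Env$. Writing $\Ab:=\Env(\cO)$, we get an adjunction
\[ \Env' : \Alg(\cO) \rightleftarrows \Seg_{\cO}(\CatI)_{/\Ab} : U'. \]
Barkan, Haugseng and Steinebrunner \cite[Theorem C]{BHS} proved that if $\cO$
is \emph{sound} and \emph{extendable}, then $\Env'$ is fully faithful, with
image the \emph{equifibered} objects. Extendability means that the Segal maps
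\begin{equation}\label{eq:segA}
  \cO^{\act}_{/x} \longrightarrow \lim_{e\in \cO^{\el}_{x/}} \cO^{\act}_{/e}
\end{equation}
are equivalences, and it is what provides a formula for $\Env$. It fails for
operads of bounded arity. It also fails for many of Barwick's perfect operator
categories \cite{Barwick}, where the lack of a formula was already pointed out
in \cite[\S 1.1]{HK}.

In this paper we work without a formula for the envelope, and find the exact
range of patterns for which the theorem of Haugseng and Kock is true.

\subsection{Overview}

We call $\cO$ \emph{separated} if the functors \eqref{eq:segA} are fully
faithful. We call $\cO$ \emph{slim} if every object has an active morphism to
an elementary one. Slimness is only a normalization, since the other objects
can be discarded without changing the adjunction (Remark~\ref{rmk:slim}).

\begin{thm}[Cf.\ Propositions \ref{propn:unit}, \ref{propn:image},
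\ref{propn:ext}, \ref{propn:sep} and \ref{propn:sound}]\label{thm:main}
Let $\cO$ be a slim algebraic pattern.
\begin{enumerate}[(1)]
\item The following are equivalent:
  \begin{enumerate}[(a)]
  \item $\Env'$ is fully faithful.
  \item Every algebrad is a pullback $\cO\times_{U\cC'}U\cC$, for some
    morphism $\cC\to\cC'$ in $\Seg_{\cO}(\CatI)$ and some morphism of
    algebrads $\cO\to U\cC'$.
  \item $\cO$ is sound and separated.
  \end{enumerate}
\item In this case, $\cC\to\Ab$ lies in the image of $\Env'$ if and only if it
  is equifibered and $\cC$ has the same models in spaces as $U'\cC$, meaning
  that the restriction functor $\Mod(\cC)\to\Seg_{U'\cC}(\cS)$ of
  Definition~\ref{defn:mod} is an equivalence.
\item $\Env'$ is an equivalence onto the full subcategory of equifibered
  objects if and only if $\cO$ is sound and extendable.
\end{enumerate}
\end{thm}

The ``if'' direction of (3) is the theorem of \cite{BHS}. Part (1) extends its
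embedding to a strictly larger class of patterns. Condition (b) shows that no
other choice of base in place of $\Ab$ can enlarge this class. The second
embedding of Haugseng and Kock extends as well:

\begin{thm}[Corollary \ref{cor:prop}]
Let $\cO$ be sound and separated. Then $\Env(\cP)^{\simeq}$ is the free Segal
$\cO$-space on the colours of $\cP$. The envelope is a fully faithful functor
from $\Alg(\cO)$ to Segal $\cO$-\icats{} equipped with free generators for
their underlying Segal $\cO$-space.
\end{thm}

For a perfect operator category $\Phi$, Theorem~\ref{thm:main} says that
$\Env'$ is fully faithful exactly when the functors $\Phi_{/I}\to\Phi^{|I|}$
given by taking fibres are. This fails for the iterated wreath products
$\mathbf{O}^{(n)}$ with $n\geq 2$, so there the statement itself is false
(Example~\ref{ex:operator}). On the other hand, \iopds{} restricted to arities
$\leq k$ are covered. Our method also shows that these embed fully faithfully
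in \iopds{} (Corollary~\ref{cor:restrict}). In dendroidal models this was
proved by Heuts \cite{Heuts} for operads without nullary operations and by
Dubey and Liu \cite{DL} for unital ones; the latter suggest that it should
hold in general.

\begin{remark}
Without extendability, \cite{BHS} still gives an embedding into functors over
$x\mapsto\cO^{\act}_{/x}$. These functors are only Segal relative to that
base, so they are not monoidal \icats{}. The other main result of \cite{HK},
the comparison with complete Segal presheaves, was extended to all patterns in
\cite[Theorem D]{BLR}. For $\cO=\xF_*$, further descriptions of the envelope
are given in \cite{BS} and \cite{AB}.
\end{remark}

\begin{remark}
The proof of full faithfulness adapts the gluing argument that Lafont
\cite{Lafont} used to show that a category embeds in its free cartesian closed
completion. We glue along a version of Day convolution. The notion of
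equifibered map comes from \cite{BHS} and \cite{BS}.
\end{remark}

\subsection{Basic Notation}
\begin{itemize}
\item $\cS$ and $\CatI$ are the \icats{} of spaces and of small \icats{}. We
  write $\cC^{\simeq}$ for the core of $\cC$ and $\Ar(\cC)$ for its arrow
  \icat{}.
\item For $F\colon\cO\to\CatI$ we write $\Un(F)\to\cO$ for the associated
  cocartesian fibration, and $g_!$ for $F(g)$.
\item A map is $n$-connected or $n$-truncated ($n\geq-2$) if all its fibres
  are.
\item Several auxiliary \icats{} have diagrams in $\cS$ or $\CatI$ as objects.
  We tacitly bound the size of their values by $2^{\mu}$, where $\mu$ is an
  infinite cardinal bounding the data at hand. This class of values is closed
  under all limits we use, and the auxiliary \icats{} are then essentially
  small.
\end{itemize}

\section{From Algebrads to Segal $\infty$-Categories}

We recall patterns in \S\ref{subsec:patt} and envelopes in
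\S\ref{subsec:env}. In \S\ref{subsec:conv} we construct the convolution
\icats{} on which all later arguments rest. We use them in
\S\ref{subsec:soundenv} to show that envelopes over a sound pattern are always
equifibered.

\subsection{Algebraic Patterns}\label{subsec:patt}

\begin{defn}
An \emph{algebraic pattern} is a small \icat{} $\cO$ with a factorization
system, in which every morphism is an \emph{inert} morphism ($\intto$)
followed by an \emph{active} one ($\actto$), and a full subcategory
$\cO^{\el}\subseteq\cO^{\xint}$ of \emph{elementary} objects. A \emph{face} of
$x$ is an inert morphism $\alpha\colon x\intto e_\alpha$ with $e_\alpha$
elementary. The faces of $x$ form an \icat{} $E_x:=\cO^{\el}_{x/}$.

For a functor $F$ on $\cO$ we put
$\widehat F(x):=\lim_{\alpha\in E_x}F(e_\alpha)$. We say that $F$ is
\emph{Segal} if the \emph{Segal maps} $F(x)\to\widehat F(x)$ are equivalences.
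A map $F\to G$ is \emph{relatively Segal} if
$F(x)\simeq G(x)\times_{\widehat G(x)}\widehat F(x)$ for all $x$. The same
terms apply to functors on $\cO^{\xint}$ or $\cO^{\xint}_{y/}$.
\end{defn}

\begin{notation}
Let $\cX:=\Fun(\cO^{\el},\cS)$. We write
\[ L\colon\Fun(\cO,\CatI)\to\Seg_{\cO}(\CatI),\qquad
   T\colon\cX\to\Seg_{\cO}(\cS) \]
for the left adjoints to inclusion and restriction. The letter $e$ always
denotes an elementary object. For an active $\psi\colon y\actto x$ and a face
$\alpha$ of $x$, we factor $\alpha\psi$ as $y\intto y_\alpha\actto e_\alpha$
and denote the active part by $\psi_\alpha$.
\end{notation}

\begin{defn}
Let $\Lambda(y):=\Map_{\cO^{\xint}}(y,-)\in\cX$. The pattern $\cO$ is
\emph{sound} if for every active $\psi\colon y\actto x$ the map
\[ \kappa_\psi\colon\Lambda_\psi:=\colim_{\alpha\in E_x^{\op}}
   \Lambda(y_\alpha)\longrightarrow\Lambda(y) \]
is an equivalence.
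\end{defn}

\begin{remark}\label{rmk:sound}
A Segal functor $X\colon\cO^{\xint}_{y/}\to\cS$ corresponds to an object of
$\Fun(E_y,\cS)\simeq\cX_{/\Lambda(y)}$, and $X(y')$ is its space of sections
over $\Lambda(y')$. Hence $\kappa_\psi$ is an equivalence if and only if
\[ X(y)\longrightarrow\lim_{\alpha\in E_x}X(y_\alpha) \]
is an equivalence for all such $X$. The same then holds for Segal functors to
$\CatI$. This is the coinitiality condition of \cite[\S 3.3]{BHS}, stated in
terms of limits. Similarly, $\kappa_\psi$ is $n$-connected if and only if this
map is an equivalence for all $X$ with $n$-truncated values.
\end{remark}

\begin{defn}
Let $\cA\colon\cO\to\CatI$ be the functor $x\mapsto\cO^{\act}_{/x}$, where
$g_!a$ is the active part of $ga$. The pattern is \emph{separated} if the Segal
maps of $\cA$ are fully faithful, and \emph{extendable} if they are
equivalences.
\end{defn}

\begin{defn}
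A map $F\to G$ in $\Fun(\cO,\CatI)$ is \emph{equifibered} if its naturality
squares at active morphisms are cartesian. A functor $F$ is
\begin{itemize}
\item \emph{hereditary} if $\psi_!$ is a right fibration for every active
  $\psi\colon y\actto x$, that is, if all the functors
  $F(y)_{/t}\to F(x)_{/\psi_!t}$ are equivalences;
\item \emph{partially Segal} if
  $F(y)\simeq F(x)\times_{\widehat F(x)}\lim_{\alpha\in E_x}F(y_\alpha)$ for
  every active $\psi\colon y\actto x$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:partial}\
\begin{enumerate}[(i)]
\item If $\cO$ is sound, then Segal functors are partially Segal.
\item $\cA$ is hereditary, and it is partially Segal if $\cO$ is separated.
\item If $F\to G$ is equifibered and $G$ is hereditary or partially Segal, then
  so is $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Remark~\ref{rmk:sound}. For (ii), use the equivalences
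$\cA(y)\simeq\cA(x)_{/\psi}$ and
$\lim_\alpha\cA(y_\alpha)\simeq\Ah(x)_{/\psi}$. For (iii), note that
$F(y)\to F(x)$ is a base change of $G(y)\to G(x)$, and that
$\lim_\alpha F(y_\alpha)\to\widehat F(x)$ is a base change of
$\lim_\alpha G(y_\alpha)\to\widehat G(x)$.
\end{proof}

\begin{lemma}[Induction]\label{lem:ind}
Let $\cC$ be $LF$ or $TX$. Suppose that some equivalence classes of objects of
the $\cC(e)$ are called good, and that
\begin{enumerate}[(a)]
\item the objects coming from $F$, respectively $X$, are good;
\item $\phi_!t$ is good whenever $\phi\colon x\actto e$ is active and all faces
  $\alpha_!t$ of $t\in\cC(x)$ are good.
\end{enumerate}
Then all objects of the $\cC(e)$ are good.
\end{lemma}
\begin{proof}
The objects all of whose faces are good span a full subfunctor by (b). It is
Segal, and by (a) it receives $F$, respectively $X$. The universal property of
$\cC$ gives a section of its inclusion.
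\end{proof}

\subsection{Algebrads and Their Envelopes}\label{subsec:env}

\begin{defn}[{\cite[Definition 9.6]{CH}}]
An \emph{algebrad} is a functor $\cP\to\cO$ with cocartesian lifts of inert
morphisms, such that $x\mapsto\cP_x$ is Segal on $\cO^{\xint}$ and
\[ \Map^{g}_{\cP}(c,d)\simeq\lim_{\alpha\in E_x}
   \Map^{\alpha g}_{\cP}(c,\alpha_!d) \]
for all $g\colon y\to x$, $c\in\cP_y$ and $d\in\cP_x$. Here $\Map^g$ is the
space of morphisms over $g$. Morphisms of algebrads preserve the cocartesian
lifts of inert morphisms. An \emph{algebra} in $\cP$ is a morphism $\cO\to\cP$,
and the \emph{colours} of $\cP$ are the object $e\mapsto\cP_e^{\simeq}$ of
$\cX$. Unstraightening restricts to a functor
$U\colon\Seg_{\cO}(\CatI)\to\Alg(\cO)$.
\end{defn}

\begin{thm}[{\cite[Theorem E]{BHS}}]\label{thm:BHS}
Regard $\Un$ as a functor from $\Fun(\cO,\CatI)$ to \icats{} over $\cO$ with
cocartesian lifts of inert morphisms. It has a left adjoint
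$\cP\mapsto\cA_{\cP}$, given by $\cA_{\cP}(x)=\cP\times_{\cO}\cA(x)$. The map
$\cA_{\cP}\to\cA$ is equifibered, and the unit identifies $\cP$ with the
pullback of $\Un(\cA_{\cP})\to\Un(\cA)$ along $x\mapsto\id_x$. \qed
\end{thm}

It follows that $\Env(\cP):=L\cA_{\cP}$ is left adjoint to $U$, and that
$\Ab=L\cA$. Let $s_x\in\Ab(x)$ be the image of $\id_x$. These objects form an
algebra $s\colon\cO\to U\Ab$, and $U'\cC$ is the pullback of $U\cC$ along $s$.

\begin{lemma}\label{lem:term}
Suppose $F\colon\cO\to\CatI$ has terminal objects $1_x\in F(x)$ that are
preserved by inert morphisms.
\begin{enumerate}[(i)]
\item If $F$ is Segal, there is a unique algebra in $UF$ with values $1_x$.
\item In general, the image of $1_x$ in $LF(x)$ is terminal.
\end{enumerate}
In particular $s_x$ is terminal, and $U'\cC$ is the full subcategory of $U\cC$
on the objects that lie over some $s_x$.
\end{lemma}
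\begin{proof}
The full subcategory of $\Un(F)$ on the $1_x$ maps by an equivalence to $\cO$,
which gives (i). For (ii), factor $F\to LF$ levelwise as a cofinal functor
$F\to R$ followed by a right fibration. Then $R(x)\simeq LF(x)_{/1_x}$, so $R$
is Segal. Hence $F\to R$ extends to a section of $R\to LF$, and this section
takes $1_x$ to a terminal object. Each space $\Map_{LF(x)}(t,1_x)$ is therefore
a retract of a contractible space.
\end{proof}

\begin{lemma}[{\cite[\S 4.1]{BHS}}]\label{lem:relseg}
If $\cO$ is sound and $\cP$ is an algebrad, then $\cA_{\cP}\to\cA$ is
relatively Segal.
\end{lemma}
\begin{proof}
The comparison functor lies over $\cA(x)$. On the fibre over $y\actto x$ it is
$\cP_y\to\lim_\alpha\cP_{y_\alpha}$. On morphisms $c'\to c$ over
$\chi\colon y'\actto y$ it is the analogous map for the Segal functor
$i\mapsto\Map^{i\chi}_{\cP}(c',i_!c)$ on $\cO^{\xint}_{y/}$. Both are
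equivalences by Remark~\ref{rmk:sound}.
\end{proof}

\begin{remark}\label{rmk:slim}
The objects with an active morphism to an elementary object span a slim pattern
$\cO^{\circ}\subseteq\cO$. Restriction to $\cO^\circ$ is an equivalence on
Segal objects \cite{CH}. It is also an equivalence on algebrads. Indeed, by
\cite[Theorem D]{BLR} algebrads are naturally the complete Segal presheaves on
an \icat{} of strings $t_0\actto\cdots\actto t_n$ with $t_n$ elementary, and
this \icat{} is the same for $\cO$ and $\cO^\circ$. So for an arbitrary
pattern, $\Env'$ is described by Theorem~\ref{thm:main} applied to $\cO^\circ$.
\end{remark}

\subsection{Convolution}\label{subsec:conv}

\begin{defn}
For $F\colon\cO\to\CatI$, put $\cT_F(x):=\Fun(\cO_{x/},\CatI)_{/F}$. This is
covariant in $x$ by restriction. For $X\in\cT_F(x)$ we write $X(z)$ for its
value at a given $x\to z$, and $X(x)$ for its value at $\id_x$. Let
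\[ \cD_F(x)\subseteq\cW_F(x)\subseteq\cT_F(x) \]
be the following full subcategories. An object $X$ lies in $\cW_F(x)$ if it
inverts active morphisms. It lies in $\cD_F(x)$ if in addition $X\to F$ is
relatively Segal on $\cO^{\xint}_{x/}$.
\end{defn}

Clearly $\cW_F$ is a subfunctor of $\cT_F$, and inert morphisms preserve
$\cD_F$. The inclusion $\cO^{\xint}_{x/}\subseteq\cO_{x/}$ has a right adjoint
that inverts active morphisms, and the counit is active. So the functors that
invert active morphisms are exactly the left Kan extensions from
$\cO^{\xint}_{x/}$, and $\cW_F(x)\simeq\Fun(\cO^{\xint}_{x/},\CatI)_{/F}$.

\begin{lemma}\label{lem:conv}\
\begin{enumerate}[(i)]
\item The restriction $\cW_F(x)\to\Fun(E_x,\CatI)_{/F}$ has a fully faithful
  right adjoint with image $\cD_F(x)$. Its target is a Segal functor of
  $x\in\cO^{\xint}$.
\item If $\cO$ is sound and $F$ is partially Segal, then $\cD_F$ is a
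  subfunctor of $\cW_F$, and hence a Segal $\cO$-\icat{}.
\end{enumerate}
\end{lemma}
\begin{proof}
The right adjoint in (i) is $X\mapsto F\times_{\widehat F}\widehat X$. The
Segal condition holds because $E_x$ is the colimit of its coslices
$(E_x)_{\alpha/}\simeq E_{e_\alpha}$.

For (ii), we must show that $X\in\cD_F(x)$ is relatively Segal at an arbitrary
morphism $x\intto y\actto z$. Let $\alpha$ range over the faces of $z$.
Soundness, applied to $\widehat F$ and $\widehat X$, gives
\[ \lim_\alpha X(y_\alpha)\simeq
   \Big(\lim_\alpha F(y_\alpha)\Big)\times_{\widehat F(y)}\widehat X(y). \]
Since $X(y)\simeq F(y)\times_{\widehat F(y)}\widehat X(y)$ and $F$ is partially
Segal, we get
\[ X(y)\simeq F(y)\times_{\lim_\alpha F(y_\alpha)}\lim_\alpha X(y_\alpha)
   \simeq F(z)\times_{\widehat F(z)}\lim_\alpha X(y_\alpha). \]
Finally, $X(y)\simeq X(z)$ and $X(y_\alpha)\simeq X(e_\alpha)$.
\end{proof}

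\begin{remark}\label{rmk:int}
For $G\colon\cO\to\CatI$, the \icat{} $\Un(G)$ is the colimit of $G$ weighted
by $x\mapsto\cO_{x/}$ \cite[Theorem 7.4]{GHN}. So for any $\mathcal{E}$, natural
transformations $G\to\Fun(\cO_{\bullet/},\mathcal{E})$ are the same as functors
$\Un(G)\to\mathcal{E}$. We use this in two ways.

First, the functor $(x,t)\mapsto F(x)_{/t}$ on $\Un(F)$ gives a map
$F\to\cT_F$. It takes $t$ to the diagram $F_{/t}$ whose value at
$g\colon x\to z$ is $F(z)_{/g_!t}$.

Second, given a map $G\to\cT_F$, written $t\mapsto X_t$, we can unstraighten
$(x,t)\mapsto X_t(x)$. This gives a functor $\int X\colon\cO\to\CatI$ with maps
\[ G\xleftarrow{\ q\ }\textstyle\int X\xrightarrow{\ \ev\ }F. \]
Here $q$ is levelwise a cocartesian fibration with fibres $X_t(x)$, and $\ev$
inverts its cocartesian morphisms. If all $X_t$ lie in $\cW_F$, then $q$ is
equifibered. If all $X_t$ lie in $\cD_F$ and $F$ and $G$ are Segal, then
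$\int X$ is Segal. Both claims are checked on the fibres of $q$.
\end{remark}

\subsection{Envelopes over Sound Patterns}\label{subsec:soundenv}

\begin{propn}\label{propn:eqf}
If $\cO$ is sound, then $\Ab$ is hereditary, and $\Env(\cP)\to\Ab$ is
equifibered for every algebrad $\cP$.
\end{propn}
\begin{proof}
Let $\pi\colon\cC\to\Ab$ be any morphism of Segal $\cO$-\icats{}. By
Lemmas~\ref{lem:partial} and~\ref{lem:conv}, $\cD_{\cC}$ and $\cD_{\Ab}$ are
Segal. Let $\cD^+\subseteq\cD_{\Ab}$ consist of the diagrams $Y$ whose values
have terminal objects that are preserved by all transition functors. This
condition can be checked on $E_x$, so $\cD^+$ is a Segal subfunctor.

Let $\cG(x)$ be the \icat{} of morphisms $X\to Y$ over $\pi$, with
$X\in\cD_{\cC}(x)$ and $Y\in\cD^+(x)$. Then $\cG$ is Segal, being a limit of
Segal functors. By Lemma~\ref{lem:term}, the restriction of $\pi$ to
$\cO^{\xint}_{x/}$ is an object of $\cG(x)$. It is terminal, and these objects
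form an algebra. The algebra extends to a map
\[ \Ab\to\cG,\qquad u\mapsto(X_u\to Y_u). \]
We obtain Segal functors $\int X\to\int Y\to\Ab$, both equifibered over $\Ab$.
The terminal objects of the fibres $Y_u(x)$ give a section
$\xi\colon\Ab\to\int Y$, levelwise right adjoint to $q$. The endomorphism
$\ev\circ\xi$ of $\Ab$ takes each $s_x$ to a terminal object. By
Lemma~\ref{lem:term}(i) and the universal property of $\Ab$, we have
$\ev\circ\xi\simeq\id$.

To see that $\Ab$ is hereditary, consider for $u\in\Ab(x)$ the functors
\[ \Ab(x)_{/u}\longrightarrow Y_u(x)\longrightarrow\Ab(x)_{/u}. \]
The first takes $g\colon v\to u$ to the cocartesian transport of $\xi v$ along
$g$. The second takes $h$ to $\ev(h\to\xi u)$. Since $\ev$ inverts cocartesian
morphisms, the composite takes $g$ to $\ev(\xi g)\simeq g$, naturally in $g$.
Both functors commute with $\phi_!$ for any $\phi\colon x\actto z$, because
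$\phi_!$ commutes with $\xi$ and $\ev$ and preserves cocartesian morphisms. So
$\Ab(x)_{/u}\to\Ab(z)_{/\phi_!u}$ is a retract of the equivalence
$Y_u(x)\simeq Y_{\phi_!u}(z)$, and is itself an equivalence.

Now let $\cH\to\Ab$ be the pullback of $\int X\to\int Y$ along $\xi$. It is
Segal and equifibered. Since $\ev\circ\xi\simeq\id$, the map
$\ev\colon\cH\to\cC$ lies over $\Ab$. By construction, $\ev$ identifies the
pullback of $\int X\to\int Y$ along $s$ with $U\cC\to U\Ab$, and under this
identification $\xi$ becomes $s$. Hence $U'\cH\to U'\cC$ is an equivalence.

For $\cC=\Env(\cP)$, the unit $\cP\to U'\cC$ therefore lifts to $U'\cH$. Its
adjoint is a section of $\cH\to\cC$ over $\Ab$. So $\Env(\cP)\to\Ab$ is a
retract of an equifibered map, and is equifibered.
\end{proof}

\section{From Separated Patterns to Fully Faithful Envelopes}

Throughout this section $\cO$ is sound and separated. We prove that $\Env'$ is
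fully faithful in \S\ref{subsec:glue} and describe its image in
\S\ref{subsec:image}. In \S\ref{subsec:ext} we decide when this image contains
all equifibered objects.

\subsection{Gluing}\label{subsec:glue}

\begin{propn}\label{propn:glue}
Let $F\to\cA$ be equifibered, and suppose that the Segal maps of $F$ are fully
faithful.
\begin{enumerate}[(i)]
\item The unit $j\colon F\to LF$ is levelwise fully faithful.
\item Let $\phi\colon x\actto z$, $a\in F(z)$ and $u\in LF(x)$. Every morphism
  $ja\to\phi_!u$ is the image under $\phi_!$ of a morphism $ja'\to u$ with
  $a'\in F(x)$.
\end{enumerate}
\end{propn}
\begin{proof}
Put $\cC=LF$. By Lemma~\ref{lem:partial}, $F$ is hereditary and partially
Segal, so $\cD_F$ is Segal. Let $\cG$ be the levelwise comma \icat{} of
$\cD_F\to\cT_{\cC}\leftarrow\cC$. Thus an object of $\cG(x)$ is a triple
$(X,t,\gamma)$, with $X\in\cD_F(x)$, $t\in\cC(x)$, and
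$\gamma\colon X\to\cC_{/t}$ a morphism over $j$.

The diagram $X$ is left Kan extended from $\cO^{\xint}_{x/}$, and there
$\cC_{/t}\to\cC$ is relatively Segal. So the space of morphisms $\gamma$ can be
computed after restriction to $E_x$. It follows that $\cG(x)$ is also the comma
\icat{} of
\[ \cD_F(x)\to\Fun(E_x,\CatI)_{/\cC}\leftarrow\cC(x). \]
All three terms are Segal in $x\in\cO^{\xint}$, so $\cG$ is Segal.

For $a\in F(x)$, the diagram $F_{/a}$ inverts active morphisms because $F$ is
hereditary. It is relatively Segal over $F$ because the Segal maps of $F$ are
fully faithful. We therefore have a map
\[ i\colon F\to\cG,\qquad a\mapsto(F_{/a},\,ja,\,F_{/a}\to\cC_{/ja}). \]
The section $*\to F_{/a}$ given by $\id_a$ is levelwise cofinal, and $\cO_{x/}$
has an initial object. Evaluation at $\id_a$ thus gives equivalences
\begin{align*}
  \Map_{\cT_F(x)}(F_{/a},F_{/b})&\simeq\Map_{F(x)}(a,b),\\
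  \Map_{\cT_{\cC}(x)}(F_{/a},\cC_{/t})&\simeq\Map_{\cC(x)}(ja,t).
\end{align*}
Hence $\Map(ia,ib)\simeq\Map(a,b)\times_{\Map(ja,jb)}\Map(ja,jb)$, and $i$ is
fully faithful.

By the universal property of $LF$, the map $i$ extends to a section
$\sigma\colon\cC\to\cG$ of the projection. Consider the maps
\[ \Map(a,b)\xrightarrow{\ j\ }\Map(ja,jb)\xrightarrow{\ \sigma\ }\Map(ia,ib)
   \longrightarrow\Map(ja,jb). \]
The first two compose to an equivalence, and the last two compose to the
identity. So all three are equivalences, which proves (i).

Write $\sigma(t)=(X_t,t,\gamma_t)$. Given $h\colon ja\to\phi_!u$, the morphism
$\sigma(h)$ takes $\id_a$ to an object of $X_{\phi_!u}(z)$ that is sent to $h$
by $\gamma_{\phi_!u}$. This object lifts along the equivalence
$X_u(x)\simeq X_{\phi_!u}(z)$. Applying $\gamma_u$ to the lift gives the
morphism required in (ii).
\end{proof}

By Lemma~\ref{lem:relseg}, the proposition applies to $F=\cA_{\cP}$ for every
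algebrad $\cP$. From now on we regard $\cA\subseteq\Ab$ and
$\cA_{\cP}\subseteq\Env(\cP)$ as full subfunctors.

\begin{cor}\label{cor:closed}
If $\phi\colon x\actto z$ is active, $u\in\Ab(x)$ and $\phi_!u\in\cA(z)$, then
$u\in\cA(x)$.
\end{cor}
\begin{proof}
By Proposition~\ref{propn:glue}(ii), there is a morphism $a'\to u$ with
$a'\in\cA(x)$ that is inverted by $\phi_!$. By Proposition~\ref{propn:eqf},
$\phi_!$ is a right fibration, and so it is conservative.
\end{proof}

\begin{propn}\label{propn:unit}
For every algebrad $\cP$ we have $\cA_{\cP}\simeq\cA\times_{\Ab}\Env(\cP)$.
Consequently, $\Env'$ is fully faithful.
\end{propn}
\begin{proof}
Let $\pi\colon\Env(\cP)\to\Ab$ be the structure map. Both sides are full
subfunctors of $\Env(\cP)$, so we must show that $\pi t\in\cA$ implies
$t\in\cA_{\cP}$. Call $t\in\Env(\cP)(e)$ good if this implication holds for it.

Suppose that $t\in\Env(\cP)(x)$ has good faces and that $\pi t\in\cA(x)$. Then
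all faces of $t$ lie in $\cA_{\cP}$. By Lemma~\ref{lem:relseg}, $t$ lies in
$\cA(x)\times_{\Ah(x)}\Ah_{\cP}(x)\simeq\cA_{\cP}(x)$. So it suffices to prove
that all objects are good.

We use Lemma~\ref{lem:ind}; its condition (a) is clear. Suppose that $t$ has
good faces and that $\pi\phi_!t\in\cA(e)$ for some $\phi\colon x\actto e$. Then
$\pi t\in\cA(x)$ by Corollary~\ref{cor:closed}. By the previous paragraph $t$
lies in $\cA_{\cP}$, and hence so does $\phi_!t$. This proves (b).

Pulling back along $x\mapsto\id_x$ and using Theorem~\ref{thm:BHS}, we see that
the unit $\cP\to U'\Env'(\cP)$ is an equivalence.
\end{proof}

\subsection{Two Descriptions of Algebrads}\label{subsec:image}

\begin{lemma}\label{lem:core}
Let $\cC\to\Ab$ be an equifibered map of Segal $\cO$-\icats{}, and let
$X\in\cX$ be the colours of $U'\cC$. Then $TX\to\cC^{\simeq}$ is an
equivalence.
\end{lemma}
\begin{proof}
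Let $\cP_X\to\cO^{\xint}$ be the left fibration for $\widehat X$, regarded as
an \icat{} over $\cO$. Since $\cO$ is separated, an active morphism $\psi$ is
an equivalence as soon as all $\psi_\alpha$ are. So a morphism $g$ is inert if
and only if $\alpha g$ is inert for every face $\alpha$ of its target. It
follows that $\cP_X$ is an algebrad. For Segal $\cC'$, a morphism
$\cP_X\to U\cC'$ is the same as a map $X\to\cC'|_{\cO^{\el}}$, so
$\Env(\cP_X)\simeq TX$.

The canonical morphism $\cP_X\to U'\cC$ now gives a map $TX\to\cC$ over $\Ab$.
Its source is equifibered by Proposition~\ref{propn:eqf}. Call $u\in\Ab(e)$
good if this map identifies the fibre of $TX$ over $u$ with the core of the
fibre of $\cC$ over $u$. On both sides, the fibre over $\phi_!u$ is the limit
of the fibres over the faces of $u$. This gives condition (b) of
Lemma~\ref{lem:ind}. The objects $s_e$ are good by
Proposition~\ref{propn:unit} applied to $\cP_X$. Every object of $\cA(e)$ has
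the form $\phi_!s_x$, so (a) holds too. Thus all objects are good.
\end{proof}

\begin{cor}\label{cor:prop}
Let $\mathrm{PROP}_{\cO}:=\Seg_{\cO}(\CatI)\times_{\Seg_{\cO}(\cS)}\cX$, the
pullback of the core functor along $T$. Then $\Env$ lifts to a fully faithful
functor $\Alg(\cO)\to\mathrm{PROP}_{\cO}$.
\end{cor}
\begin{proof}
The lift exists by Propositions~\ref{propn:eqf} and~\ref{propn:unit} and
Lemma~\ref{lem:core}. The colours of an algebrad $\cQ$ are the components of
$\Env(\cQ)(e)^{\simeq}$ that lie over the terminal object $s_e$. So the
morphisms $\Env(\cP)\to\Env(\cQ)$ in $\mathrm{PROP}_{\cO}$ correspond to those
morphisms $\cP\to U\Env(\cQ)$ that land in the full subcategory
$U'\Env'(\cQ)\simeq\cQ$.
\end{proof}

\begin{defn}\label{defn:mod}
A \emph{model} of $F\colon\cO\to\CatI$ is a functor $M\colon\Un(F)\to\cS$ that
inverts cocartesian morphisms over active morphisms and satisfies
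$M(t)\simeq\lim_\alpha M(\alpha_!t)$ for all $t$. We write $\Mod(F)$ for the
\icat{} of models. For an algebrad $\cP$, we write $\Seg_{\cP}(\cS)$ for the
\icat{} of functors $\cP\to\cS$ that satisfy the second condition. For
$\cC\to\Ab$, the inclusion $U'\cC\subseteq U\cC$ gives a restriction functor
$\Mod(\cC)\to\Seg_{U'\cC}(\cS)$.
\end{defn}

When $\cO=\xF_*$, a model of $\cC$ is a symmetric monoidal functor
$\cC\to(\cS,\times)$.

\begin{lemma}\label{lem:mod}
For an algebrad $\cP$, restriction gives an equivalence
$\Mod(\Env(\cP))\simeq\Seg_{\cP}(\cS)$.
\end{lemma}
\begin{proof}
By Remark~\ref{rmk:int}, $\Mod(F)$ is the \icat{} of natural transformations
from $F$ to the subfunctor of $\cD_*$ on the diagrams of spaces. This
subfunctor is Segal, so $\Mod(LF)\simeq\Mod(F)$.

The inclusion $\cP\to\Un(\cA_{\cP})$ has the right adjoint $(c,a)\mapsto c$.
This right adjoint inverts the cocartesian morphisms over active morphisms, and
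the counit is such a morphism. So functors on $\Un(\cA_{\cP})$ that invert
these morphisms correspond to functors on $\cP$. By soundness, the limit
condition at $(c,a)$ follows from the limit conditions at the objects of $\cP$.
Hence $\Mod(\cA_{\cP})\simeq\Seg_{\cP}(\cS)$.
\end{proof}

\begin{propn}\label{propn:image}
An object $\cC\to\Ab$ lies in the image of $\Env'$ if and only if it is
equifibered and $\Mod(\cC)\to\Seg_{U'\cC}(\cS)$ is an equivalence.
\end{propn}
\begin{proof}
The conditions are necessary by Propositions~\ref{propn:eqf}
and~\ref{propn:unit} and Lemma~\ref{lem:mod}. Conversely, assume them, and let
$f\colon\cC'=\Env(U'\cC)\to\cC$ be the counit. Since $U'f$ is an equivalence,
Lemma~\ref{lem:core} shows that $f$ is an equivalence on cores. By
Lemma~\ref{lem:mod}, $f^*\colon\Mod(\cC)\to\Mod(\cC')$ is an equivalence.

Let $M_{\cC}$ be the left Kan extension of the terminal functor along
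$\Un(\cC^{\simeq})\to\Un(\cC)$. The comma \icat{} that computes it at
$t\in\cC(x)$ contains $(\cC(x)_{/t})^{\simeq}$ as a reflective subcategory, so
\[ M_{\cC}(t)\simeq(\cC(x)_{/t})^{\simeq}. \]
As $\cC$ is Segal and hereditary, $M_{\cC}$ is a model. It corepresents
$M\mapsto\lim_{\Un(\cC^\simeq)}M$. The same holds for $\cC'$, which has the
same core. Since $f^*$ is an equivalence, the Yoneda lemma shows that the
canonical map $M_{\cC'}\to f^*M_{\cC}$ is an equivalence. Passing to fibres
over the common core, we see that $f$ is fully faithful. Hence $f$ is an
equivalence.
\end{proof}

\subsection{Extendability}\label{subsec:ext}

\begin{propn}\label{propn:ext}
If $\cO$ is slim and every equifibered object lies in the image of $\Env'$,
then $\cO$ is extendable.
\end{propn}
\begin{proof}
The hypothesis implies that $U'$ is conservative on equifibered objects. We
construct an inclusion of equifibered objects that $U'$ inverts, and that is
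proper unless $\cA=\Ab$.

Let $K\subseteq\cD_*$ be the Segal subfunctor of diagrams whose values are
$\varnothing$ or $*$. Let $0$ and $1$ be the diagrams that are constant at
$\varnothing$ and $*$ on $E_x$. Put $\cC=\Env(UK)$, with structure map $\pi$,
and let $X$ be the colours of $UK$. Then $\cC$ is hereditary,
$\cC^{\simeq}\simeq TX$, and $1\in\cC(e)$ is terminal by Lemma~\ref{lem:term}.
The colour $0$ gives a map $T(*)\to\cC^{\simeq}$, and we call the objects in
its image \emph{null}. The composite $T(*)\to\Ab{}^{\simeq}$ is an equivalence
by Lemma~\ref{lem:core}, so every object of $\Ab$ is the image of a null
object.

Let $R$ be either $\cA$ or $\Ab$. For a colour $d\in X(e)$, call a morphism
$t\to d$ in $\cC(e)$ \emph{allowed} if
\begin{itemize}
\item it is an equivalence, or
\item $d\simeq1$, the object $t$ is null, and $\pi t\in R(e)$.
\end{itemize}
Faces of allowed morphisms are allowed.

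We extend this notion to all targets. Let $\cN(x)$ be the space of pairs
$(t,N)$, where $t\in\cC(x)^{\simeq}$ and $N$ is a subfunctor of
$(\cC_{/t})^{\simeq}\colon\cO_{x/}\to\cS$ that inverts active morphisms and is
Segal at every object. Since $\cC$ is hereditary and Segal and $\cO$ is sound,
such an $N$ amounts to an arbitrary subfunctor on $E_x$. So $\cN$ is a Segal
$\cO$-space. The allowed morphisms define a map $X\to\cN|_{\cO^{\el}}$, and
this extends to a section $t\mapsto N_t$ of $\cN\to\cC^{\simeq}\simeq TX$. Call
a morphism with target $t\in\cC(x)$ allowed if it lies in $N_t(x)$. Then:
\begin{enumerate}[(a)]
\item a morphism is allowed if and only if all its faces are;
\item for $\phi$ active, $g$ is allowed if and only if $\phi_!g$ is.
\end{enumerate}

We claim that:
\begin{enumerate}[(1)]
\item identities are allowed;
\item allowed morphisms with null target are equivalences;
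\item composites of allowed morphisms are allowed.
\end{enumerate}
By (a) it suffices to check these in the $\cC(e)$. We apply
Lemma~\ref{lem:ind} to the target, using $TX$ for (1) and (3) and $T(*)$ for
(2). In each case the inductive step follows from (a), (b) and the equivalences
$\cC(x)_{/t}\simeq\cC(e)_{/\phi_!t}$. For targets that are colours, (1) is
clear and (2) holds because $0\not\simeq1$. For (3), let $t''\to t'\to d$ be
allowed morphisms. Either the second is an equivalence, or $t'$ is null and the
first is an equivalence by (2). In both cases the composite is allowed.

The allowed morphisms therefore form a wide subfunctor $\cC_R\subseteq\cC$. It
is Segal by (a). It is equifibered over $\cC$ by (b), and hence over $\Ab$.

The inclusion $\cC_{\cA}\subseteq\cC_{\Ab}$ is inverted by $U'$. Indeed, the
faces of a morphism of $U'\cC$ are morphisms $\phi_!c\to d$ with $d$ a colour
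and $\pi\phi_!c\in\cA$, and for these the two notions of allowed agree. Hence
$\cC_{\cA}=\cC_{\Ab}$.

Now let $u\in\Ab(e)$ and choose a null object $t$ over $u$. The morphism
$t\to1$ lies in $\cC_{\Ab}$, and so in $\cC_{\cA}$. This forces $u\in\cA(e)$.
By slimness and Corollary~\ref{cor:closed}, we get $\cA(x)=\Ab(x)$ for all $x$.
Thus $\cA$ is Segal.
\end{proof}

\section{From Fully Faithful Envelopes to Separated Patterns}

In \S\S\ref{subsec:test}--\ref{subsec:nec} we assume only that $\cO$ is slim
and that $U'$ is essentially surjective. We first show that composition in
certain algebrads then has additional functoriality. Testing this on presheaves
gives separatedness, and testing it on spans gives soundness. We end with
examples in \S\ref{subsec:ex}.

\subsection{Test Algebrads}\label{subsec:test}

\begin{defn}\label{defn:test}
Suppose given a functor $\cW\colon\cO\to\CatI$, a Segal functor
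$\cR\colon\cO^{\xint}\to\CatI$ and a map
$\rho\colon\cW|_{\cO^{\xint}}\to\cR$. Assume that each $\rho_x$ has a fully
faithful right adjoint, and that the images $\cP_x\subseteq\cW(x)$ of these
adjoints are preserved by inert morphisms. We call the full subcategory
$\cP\subseteq\Un(\cW)$ spanned by the $\cP_x$ a \emph{test algebrad}.
\end{defn}

This is an algebrad, since $\cP_x\simeq\cR(x)$ and
$\Map^g_{\cP}(c,d)\simeq\Map_{\cR(x)}(\rho g_!c,\rho d)$. The same formula
shows that the full inclusion $\cP_x\to\cA_{\cP}(x)$, $d\mapsto(d,\id_x)$, has
the left adjoint $\ell(c,a)=\rho(a_!c)$. These left adjoints commute with inert
morphisms. Taking the limit over faces, we get a left adjoint $\hat\ell$ to the
full inclusion $\cP_x\subseteq\Ah_{\cP}(x)$.

Let $\At_{\cP}(x)\subseteq\Ah_{\cP}(x)$ be the full subcategory spanned by the
image of $\cA_{\cP}(x)$. It contains $\cP_x$.

\begin{lemma}\label{lem:extend}
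Let $\cP$ be a test algebrad and let $\phi\colon x\actto e$ be active. Then the
functor $\ell\phi_!\colon\cA_{\cP}(x)\to\cP_e$ factors through a functor
$m\colon\At_{\cP}(x)\to\cP_e$.
\end{lemma}
\begin{proof}
Write $\cP\simeq U'\cC$, and let $j\colon\cA_{\cP}\to\cC$ be adjoint to the
inclusion $\cP\to U\cC$. This inclusion is full by Lemma~\ref{lem:term}. Hence,
for $a\in\cA_{\cP}(e)$ and $d\in\cP_e$,
\[ \Map_{\cC(e)}(ja,jd)\simeq\Map_{\cA_{\cP}(e)}(a,d)
   \simeq\Map_{\cP_e}(\ell a,d). \]
Since $\cC$ is Segal, $j_x$ factors through a functor
$\hat\jmath\colon\Ah_{\cP}(x)\to\cC(x)$. Consider the functor
\[ \At_{\cP}(x)^{\op}\to\Fun(\cP_e,\cS),\qquad
   b\mapsto\Map_{\cC(e)}(\phi_!\hat\jmath b,\,j-). \]
Its restriction to $\cA_{\cP}(x)$ is $a\mapsto\Map(\ell\phi_!a,-)$. In
particular all its values are corepresentable, and we let $m(b)$ be the
corepresenting object.
\end{proof}

\subsection{Separatedness and Soundness}\label{subsec:nec}

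\begin{propn}\label{propn:sep}
The pattern $\cO$ is separated.
\end{propn}
\begin{proof}
By Lemma~\ref{lem:conv}(i), the \icats{} $\cD_{\cA}(x)\subseteq\cW_{\cA}(x)$
form a test algebrad $\cP$. Fix $x$ and choose $\phi\colon x\actto e$. Let
$M\colon\At_{\cP}(x)\to\CatI$ be $m$ followed by evaluation at $\id_e$. On
$\cA_{\cP}(x)$ it is the functor $(X,\,y\actto x)\mapsto X(y)$.

Let $k\colon\cA(x)\to\At(x)$ be the Segal map, regarded as a functor to its
full image. The terminal objects of the $\cP_z$ form an algebra in $\cP$. This
induces a functor $\At(x)\to\At_{\cP}(x)$, which we write $b\mapsto1_b$. For
$b\colon y\actto x$ we have
\[ M(1_{kb})\simeq\cA(y)\simeq\cA(x)_{/b}, \]
naturally in $b\in\cA(x)$. For $b\in\At(x)$, the object
$\hat\ell(1_b)\in\cP_x$ is given on $E_x$ by
$\alpha\mapsto\cA(e_\alpha)_{/b_\alpha}$. Applying $M$ to the unit
$1_b\to\hat\ell(1_b)$ therefore gives a map
\[ \theta_b\colon M(1_b)\longrightarrow\cA(x)\times_{\Ah(x)}\Ah(x)_{/b}, \]
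natural in $b\in\At(x)$. Its restriction along $k$ is the map on slices induced
by $k$. In particular, each $M(1_b)$ is a right fibration over $\cA(x)$.

Fix $a\in\cA(x)$ and let $Y(b)$ be the fibre of $M(1_b)$ over $a$. We now have
a functor $Y\colon\At(x)\to\cS$ with $Y\circ k\simeq\Map(a,-)$, and a map
$\theta\colon Y\to\Map(ka,-)$ whose restriction along $k$ is induced by $k$.
The point $\id_a\in Y(ka)$ determines a map $\theta'\colon\Map(ka,-)\to Y$. The
composite $\theta\theta'$ fixes $\id_{ka}$, and the restriction of
$\theta'\theta$ along $k$ fixes $\id_a$. By the Yoneda lemma both are
identities. Hence $\Map(a,b)\to\Map(ka,kb)$ is an equivalence for all $b$.
\end{proof}

\begin{propn}\label{propn:sound}
The pattern $\cO$ is sound.
\end{propn}
\begin{proof}
We show by induction on $n\geq-2$ that all the maps $\kappa_\psi$ are
$n$-connected. This suffices, because equivalences in $\cX$ are detected
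pointwise on homotopy groups. The case $n=-2$ is vacuous, so assume the claim
for some $n$.

\emph{Step 1: an algebrad of spans.} Consider functors $\cO_{x/}\to\cS$ that
invert active morphisms. Call a map $Z\to X$ between them \emph{admissible} if
it is levelwise $n$-truncated and is relatively Segal on $\cO^{\xint}_{x/}$.
Admissible maps are closed under composition and base change.

They are also preserved by restriction along any morphism of $\cO$. To see
this, let $x\intto y\actto z$ be given and let $p\in X(y)$. The fibres of $Z$
over the images of $p$ form a Segal functor $Z_p$ on $\cO^{\xint}_{y/}$ with
$n$-truncated values. By the inductive hypothesis and Remark~\ref{rmk:sound},
we have $Z_p(y)\simeq\lim_{\alpha\in E_z}Z_p(y_\alpha)$. This says that
$Z\to X$ is relatively Segal at $z$.

We thus get a functor $\cW\colon\cO\to\CatI$, where $\cW(x)$ has these functors
as objects, and as morphisms the spans $X\leftarrow Z\to X'$ with admissible
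left leg. Write $\Span_n$ for \icats{} of spans with $n$-truncated left leg,
and put $\cR(x):=\Span_n(\Fun(E_x,\cS))$. Then $\cR$ is Segal, because forming
span \icats{} preserves limits \cite[\S 2]{HHLN}.

Let $\rho$ be restriction to $E_x$. Admissible maps to $X$ correspond to
$n$-truncated maps to $\rho X$, and a map to a Segal $X'$ is determined on
$E_x$. So $\Map(X,X')\simeq\Map(\rho X,\rho X')$ whenever $X'$ is Segal on
$\cO^{\xint}_{x/}$. These objects $X'$ therefore form a test algebrad $\cP$,
with $\cP_y\simeq\Span_n(\cX_{/\Lambda(y)})$.

\emph{Step 2: the extended functor.} Fix $\psi\colon y\actto x$ and choose
$\phi\colon x\actto e$. Abbreviate $\Lambda=\Lambda(y)$,
$\Lambda'=\Lambda_\psi$ and $\kappa=\kappa_\psi$. Let $\Gamma$ and $\Gamma'$
denote the spaces of sections over $\Lambda$ and $\Lambda'$.

By descent in $\cX$, the fibre of $\Ah_{\cP}(x)\to\Ah(x)$ over $\psi$ is
\[ \lim_\alpha\cP_{y_\alpha}\simeq\Span_n(\cX_{/\Lambda'}), \]
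and the functor from $\cP_y$ to it is $\kappa^*$. Let $\mathcal{B}$ be the full
image of $\kappa^*$. Composing $m$ with evaluation at $\id_e$ gives a functor
$M\colon\mathcal{B}\to\Span_n(\cS)$ with the following two properties.
\begin{enumerate}[(i)]
\item $M\kappa^*\simeq\Gamma$, by Lemma~\ref{lem:extend}.
\item There is a natural transformation $\theta\colon M\to\Gamma'$ that is
  invertible at the terminal object $1$ of $\cX_{/\Lambda'}$.
\end{enumerate}
For (ii), apply the extended functor to the unit of $\hat\ell$. Here
$\hat\ell$ takes $(X_\alpha)$ to the diagram $\alpha\mapsto X_\alpha(y_\alpha)$
on $E_x$, whose limit is $\Gamma'(X)$. At $1$ the unit is given by the identity
span.

\emph{Step 3: a section of $\kappa$.} We regard maps as spans whose left leg is
an identity. Let $V=\Lambda\times\Lambda'\in\cX_{/\Lambda}$, and let
$\delta\colon1\to\kappa^*V=\Lambda'\times\Lambda'$ be the diagonal. Then
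$M(\delta)$ is a span
\[ *\longleftarrow N\longrightarrow\Gamma(V)=\Map(\Lambda,\Lambda'). \]
The composite of $\delta$ with $\kappa^*(V\to1)$ is the identity, so
$N\simeq*$ by (i). Thus $M(\delta)$ is a point
$\sigma\colon\Lambda\to\Lambda'$.

The composite of $\delta$ with the image under $\kappa^*$ of
$\id\times\kappa\colon V\to\Lambda\times\Lambda$ is the image under $\kappa^*$
of the diagonal of $\Lambda$. Applying $M$ and (i), we get
$\kappa\sigma\simeq\id$.

\emph{Step 4: raising the connectivity.} Factor $\sigma$ as an $n$-connected
map $p\colon\Lambda\to Z$ followed by an $n$-truncated map
$r\colon Z\to\Lambda'$. Let $h$ be the span $V\leftarrow\Lambda\times Z\to1$ in
$\cX_{/\Lambda}$. Then $\kappa^*h\circ\delta$ is the span $1\leftarrow Z\to1$
in $\cX_{/\Lambda'}$. We compute its image under $M$, a span from $*$ to $*$,
in two ways.

By (i), the image is $\Gamma(h)\circ\sigma$. Its apex is the space of lifts of
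$\sigma$ to $Z$, which contains $p$. By (ii), its apex is equivalent to
$\Gamma'(Z)$. Hence $r$ has a section.

The map $\kappa r$ is a retraction of the $n$-connected map $p$. So each of its
fibres has an $n$-connected base point inclusion, and $\kappa r$ is
$(n+1)$-connected. The section of $r$ exhibits $\kappa$ as a retract of
$\kappa r$ over $\Lambda$. Hence $\kappa$ is $(n+1)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In (1), condition (a) implies (b), since then $\cP\simeq U'\Env'(\cP)$. Assume
(b). An algebra $\cO\to U\cC'$ extends to a map $\Ab\to\cC'$, and pulling $\cC$
back along this map shows that $U'$ is essentially surjective.
Propositions~\ref{propn:sep} and~\ref{propn:sound} then give (c).
Proposition~\ref{propn:unit} shows that (c) implies (a).

Part (2) is Proposition~\ref{propn:image}. In (3), the ``if'' direction is
\cite[Theorem C]{BHS}. The converse follows from (1) and
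Proposition~\ref{propn:ext}.
\end{proof}

\subsection{Examples}\label{subsec:ex}

\begin{ex}\label{ex:sub}
Let $\cQ$ be a sound and separated pattern. Let $\cO\subseteq\cQ$ be a full
subcategory that contains the elementary objects and contains the target of
every inert morphism whose source it contains. Then $\cO$ is a sound pattern.
It is separated because each $\cO^{\act}_{/x}$ is full in $\cQ^{\act}_{/x}$.

This applies to the subcategory $\xF_*^{\leq k}$ on the objects
$\langle n\rangle$ with $n\leq k$, whose algebrads are the $k$-restricted
\iopds{} considered in \cite[Appendix A]{Barkan}. It also applies to the
truncations $\Delta^{\op}_{\leq k}$ of the patterns for planar \iopds{} and for
virtual double \icats{}. For $2\leq k<\infty$ none of these is extendable:
substituting two $k$-ary operations into a binary one exceeds the bound on the
arity.
\end{ex}

\begin{cor}\label{cor:restrict}
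In the situation of Example~\ref{ex:sub}, the restriction functor
$\Alg(\cQ)\to\Alg(\cO)$ has a fully faithful left adjoint. In particular,
$k$-restricted \iopds{} embed fully faithfully in \iopds{}.
\end{cor}
\begin{proof}
Regard $\cP\in\Alg(\cO)$ as an \icat{} over $\cQ$ with cocartesian lifts of
inert morphisms. Among such \icats{} the $\cQ$-algebrads are reflective
\cite[\S 4.2]{BHS}, and the left adjoint takes $\cP$ to its reflection $\cP'$.
Form $\cA_{\cP}$ over $\cQ$, so that $L\cA_{\cP}\simeq\Env(\cP')$.

The argument for morphisms in Lemma~\ref{lem:relseg}, together with the
separatedness of $\cQ$, shows that $\cA_{\cP}$ has fully faithful Segal maps.
By Proposition~\ref{propn:glue}, both $\cA_{\cP}$ and $\cA_{\cP'}$ map fully
faithfully to $\Env(\cP')$. So $\cP\to\cP'$ is fully faithful. The objects of
$\cP'$ whose faces lie in $\cP$ span an algebrad that contains $\cP$, and by
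the universal property this is all of $\cP'$. Hence $\cP\simeq\cP'|_{\cO}$.
\end{proof}

\begin{ex}\label{ex:operator}
Let $\Phi$ be a perfect operator category \cite{Barwick}. Its Leinster category
is a slim pattern with $\Phi$ as its category of active morphisms, and with the
terminal object as its only elementary object. The faces of $I$ form the set
$|I|$ of points of $I$. The pattern is sound, since for $J\to I$ the set $|J|$
is the disjoint union of the sets of points of the fibres. So $\Env'$ is fully
faithful if and only if all the fibre functors $\Phi_{/I}\to\Phi^{|I|}$ are. In
that case every morphism that is surjective on points has a section.

For $n\geq2$, the objects of the iterated wreath product $\mathbf{O}^{(n)}$ are
finite sequences of objects of $\mathbf{O}^{(n-1)}$. Choose
$K\in\mathbf{O}^{(n-1)}$ with exactly two points. These points define a
morphism $(1,1)\to(K)$ that is bijective on points. It has no section, since
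any morphism $(K)\to(1,1)$ lands in a single entry. So $\Env'$ is not fully
faithful for $\mathbf{O}^{(n)}$. By Theorem~\ref{thm:main}(1), some
$\mathbf{O}^{(n)}$-operad is not a pullback of any map of
$\mathbf{O}^{(n)}$-monoidal \icats{}.
\end{ex}

\begin{ex}
Separatedness does not imply soundness. Let $\cO$ have objects $e,w,x,y$, with
only $e$ elementary. Let it be generated by active morphisms
\[ \psi\colon y\actto x,\qquad\phi\colon x\actto e,\qquad
   \omega\colon w\actto e \]
and inert morphisms
\[ \alpha\colon x\intto e,\qquad\beta\colon y\intto e,\qquad
   i\colon y\intto w, \]
subject to the relation $\alpha\psi=\omega i$. This is a slim pattern. The
categories $\cA(w)$ and $\cA(y)$ are trivial, and $\cA(x)=\{\psi\to\id_x\}$
maps onto the full subcategory $\{\omega\to\id_e\}$ of $\cA(e)$. So $\cO$ is
separated. However, $\kappa_\psi$ is the map $\varnothing\to\{\beta\}$.
Together with Example~\ref{ex:operator}, this shows that neither condition in
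Theorem~\ref{thm:main}(1)(c) can be omitted.
\end{ex}

\begin{thebibliography}{HHLN}

\bibitem[AB]{AB} F.~Abell\'an and T.~Blom, \emph{Lax-idempotent monads in
homotopy theory}, arXiv:2610.41904.

\bibitem[Bk]{Barkan} S.~Barkan, \emph{Chromatic homotopy is monoidally
algebraic at large primes}, arXiv:2304.14457.

\bibitem[BHS]{BHS} S.~Barkan, R.~Haugseng and J.~Steinebrunner,
\emph{Envelopes for algebraic patterns}, arXiv:2208.07183.

\bibitem[BS]{BS} S.~Barkan and J.~Steinebrunner, \emph{The equifibered approach
to $\infty$-properads}, arXiv:2211.02576.

\bibitem[Bw]{Barwick} C.~Barwick, \emph{From operator categories to higher
operads}, Geom.\ Topol.\ \textbf{22} (2018); arXiv:1302.5756.

\bibitem[BLR]{BLR} T.~Blom, F.~Loubaton and J.~Ruit, \emph{Day convolution for
algebraic patterns}, arXiv:2603.29815.

\bibitem[CH]{CH} H.~Chu and R.~Haugseng, \emph{Homotopy-coherent algebra via
Segal conditions}, Adv.\ Math.\ \textbf{385} (2021); arXiv:1907.03977.

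\bibitem[DL]{DL} A.~S.~Dubey and Y.~L.~Liu, \emph{Unital $k$-restricted
$\infty$-operads}, arXiv:2407.17444.

\bibitem[GHN]{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits
and free fibrations in $\infty$-categories}, Doc.\ Math.\ \textbf{22} (2017).

\bibitem[HHLN]{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten,
\emph{Two-variable fibrations, factorisation systems and $\infty$-categories of
spans}, Forum Math.\ Sigma \textbf{11} (2023).

\bibitem[HK]{HK} R.~Haugseng and J.~Kock, \emph{$\infty$-operads as symmetric
monoidal $\infty$-categories}, arXiv:2106.12975.

\bibitem[He]{Heuts} G.~Heuts, \emph{Goodwillie approximations to higher
categories}, arXiv:1510.03304.

\bibitem[La]{Lafont} Y.~Lafont, \emph{Logiques, cat\'egories et machines},
thesis, Universit\'e Paris VII, 1988.

\bibitem[Lu]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\end{thebibliography}

\end{document}
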